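\documentclass[leqno]{article}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\D}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{A capacitary criterion for the existence of wave operators
for Schr\"odinger operators with non-negative potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
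\maketitle

\begin{abstract}
We consider Schr\"odinger operators whose potentials are positive measures, in arbitrary open subsets of $\R^n$, $n\ge2$, with Dirichlet boundary conditions. To each spherical layer we assign a functional of Molchanov's type: the integral of the potential against $|x|^{1-n}$ outside a compact set, plus a capacity of this set, minimized over all such sets. If the M\o ller wave operators exist, then this functional tends to zero as the layer goes to infinity. The converse is true provided the functional of the layer $R\le|x|\le2R$ is $o(1/\log R)$, and for $n\ge4$ this $o$ cannot be replaced by $O$. In particular, the wave operators exist for every $V\ge0$ which is integrable at infinity with the weight $|x|^{1-n}\log|x|$. For $n\ge4$ the logarithm is precise.
\end{abstract}

\section{Introduction}

In 1957, J.M.~Cook \cite{Cook} proved that the wave operators
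\[
W_\pm=\lim_{t\to\pm\infty}e^{it(-\Delta+V)}e^{it\Delta}
\]
exist as strong limits in $L^2(\R^3)$ if $V\in L^2(\R^3)$. Two years later S.T.~Kuroda \cite{Kuroda} showed that in $\R^n$ it suffices to have
\begin{equation}\label{E:Kuroda}
\int V(x)^2(1+|x|)^{2-n+\eps}dx<\infty\quad\text{for some }\eps>0.
\end{equation}
There are many refinements (see \cite{Hormander,RS3}). There are also versions for sparse potentials \cite{HK,MSV}, and for obstacles which lie in a cylinder \cite{Ikebe} or have finite capacity \cite{Stollmann}. All these conditions are only sufficient.

For $V\ge0$ it is natural to ask for much less, namely
\begin{equation}\label{E:L1}
\int_{|x|>1}V(x)|x|^{1-n}dx<\infty .
\end{equation}
This says that the integral of $V$ along a ray has a finite mean over the directions. When $V$ is the characteristic function of a set, \eqref{E:L1} is weaker than \eqref{E:Kuroda} by a full power of $|x|$. A.~Laptev, S.~Naboko and O.~Safronov \cite{LNS} proved that for locally regular $V\ge0$ the condition \eqref{E:L1} preserves the absolutely continuous spectrum. S.~Denisov and S.~Kupin \cite{DK} reached the same conclusion whenever $V$ is integrable, with positive probability, along the paths of a Brownian motion with radial drift. They also developed the corresponding capacity (see the survey \cite{Denisov}). These theorems concern the spectral measure. They do not describe the evolution at large times.

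At the opposite end of spectral theory there is a complete answer. By a theorem of A.M.~Molchanov \cite{Molchanov}, the spectrum of $-\Delta+V$, $V\ge0$, is discrete exactly when the integrals of $V$ over distant cubes become large, even after a set of small capacity is removed from each cube. V.~Maz'ya and M.~Shubin \cite{MS} determined how small this set has to be, and allowed measures as potentials and arbitrary open sets as domains.

In this paper we show that, for the operators of \cite{MS}, the existence of wave operators is governed by a functional of the same kind. For the layer $L=\{R_1\le|x|\le R_2\}$ it has the form
\[
M(R_1,R_2)=\inf_F\Big\{\Capa(F)+\int_{L\setminus F}V(x)|x|^{1-n}dx\Big\},
\]
where $\Capa$ is a capacity which takes the radial direction of motion into account. The wave operators can exist only if $M(R_1,R_2)\to0$ as $R_1,R_2\to\infty$. This condition is also sufficient if $M(R,2R)=o(1/\log R)$. In particular, they exist for every $V\ge0$ such that
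\begin{equation}\label{E:LlogL}
\int_{|x|>2}V(x)|x|^{1-n}\log|x|\,dx<\infty .
\end{equation}

The logarithm is not a defect of the method. For $n\ge4$ we describe all admissible weights in \eqref{E:LlogL}, and none of them is of smaller order than $\log|x|$. Thus \eqref{E:L1} itself does \emph{not} imply the existence of wave operators. We do not know whether the logarithm is needed for $n=2,3$.

All the proofs rest on one identity. Put $H=-\Delta+V$, let $h$ be its quadratic form, and let $w_s=e^{-i|x|^2/4s}e^{-isH}\phi$. Then
\[
(s\pa_s+t\pa_t)(w_s,w_t)=-i(s-t)\,h(w_s,w_t).
\]
This is a two-time relative of the pseudoconformal law \cite{GV}, but it contains no derivatives of $V$. It bounds the energy of time averages of $w_s$ by $\|\phi\|^2$, with a constant independent of the potential and the domain. We use it in the way the Dirichlet kernel is used in the Kolmogorov--Seliverstov--Plessner theorem \cite[Ch.~XIII]{Zygmund}. Maximal inequalities for orthogonal expansions were applied to one-dimensional wave operators in \cite{CK,DM}. The logarithm in our example accumulates in the same way as in G.~Mnatsakanyan's example \cite{Mn} for Malmquist--Takenaka series.

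\section{Main results}

Let $n\ge2$, let $\Om\subset\R^n$ be open, and let $\V$ be a positive Radon measure in $\Om$ which vanishes on sets of zero Wiener capacity. Then the form
\[
h(u,v)=\int\nabla u\cdot\nabla\bar v\,dx+\int u\bar v\,d\V,\qquad u,v\in C_0^\infty(\Om),
\]
is closable in $L^2(\Om)$ (see \cite[Sect.~2]{MS}). Its closure defines a self-adjoint operator $H$. Functions on $\Om$ are extended by zero, and $J$ denotes the restriction to $\Om$.

We say that \emph{the wave operators exist} if the strong limits
\[
W_\pm=\lim_{t\to\pm\infty}e^{itH}Je^{it\Delta}
\]
exist on $L^2(\R^n)$ and are isometric. The isometry is automatic if $\Om=\R^n$. Complex conjugation interchanges $W_+$ and $W_-$, so we only consider $W_+$.

We write $x=r\om$ with $r=|x|$, and put
\[
d\mu=r^{1-n}dx=dr\,d\om,\qquad L(R_1,R_2)=\{R_1\le r\le R_2\}.
\]

\begin{definition}
{\rm For a compact set $F\subset\{r>2\}$ let
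\begin{equation}\label{E:cap}
\Capa(F)=\inf_p\Big\{\int|\nabla p|^2d\mu+\Gamma(p)\Big\},\qquad
\Gamma(p)=\sup_{|v|\le1}\int\big(p\,\pa_rv-|\nabla v|^2\big)d\mu .
\end{equation}
Here $p$ and $v$ are real Lipschitz functions with compact support, $0\le p\le1$, $\supp p\subset\{r>2\}$, and $p=1$ near $F$. For $2<R_1<R_2$ and $L=L(R_1,R_2)$ let
\[
M(R_1,R_2)=\inf_F\Big\{\Capa(F)+\int_{L\setminus F}r^{1-n}d\V\Big\},
\]
where $F$ runs over the compact sets with $L\setminus\Om\subset F\subset L$.}
\end{definition}

The capacity \eqref{E:cap} does not depend on $\V$ or $\Om$. It is a variational counterpart of the modified capacity of \cite{DK}. Similar formulas are known for parabolic equations \cite{Pierre} and for non-reversible Markov chains \cite{GL}.

Our main result is the following.

\begin{theorem}\label{T:main}
{\rm (i) (Necessity)} If the wave operators exist, then
\begin{equation}\label{E:main}
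M(R_1,R_2)\to0\quad\text{as}\quad R_1,R_2\to\infty,\quad R_1<R_2 .
\end{equation}

{\rm (ii) (Sufficiency)} Assume that \eqref{E:main} holds and that
\begin{equation}\label{E:log}
M(R,2R)\log R\to0\quad\text{as}\quad R\to\infty .
\end{equation}
Then the wave operators exist.
\end{theorem}

So among the operators satisfying \eqref{E:log}, the condition \eqref{E:main} is necessary and sufficient. When it holds, a part of $H$ is unitarily equivalent to $-\Delta$ in $L^2(\R^n)$. We make no assertion about completeness.

\begin{remark}
{\rm Completing the square, or integrating by parts, we get
\begin{equation}\label{E:Gamma}
\Gamma(p)\le\frac14\int p^2d\mu,\qquad \Gamma(p)\le\int|\pa_rp|\,d\mu .
\end{equation}
The second bound shows that only the shadow of a set matters at large scales. For example, write $x=(x',x_n)$ and suppose that $\supp\V$ and $\R^n\setminus\Om$ lie in $\{|x'|\le r^\gamma\}$, where $1/2\le\gamma<1$. Taking for $p$ a function of $|x'|/r^\gamma$, cut off in $r$, we find $M(R_1,R_2)\le CR_1^{-(1-\gamma)(n-1)}$. So the wave operators exist, whatever happens in this region.}
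\end{remark}

The first bound in \eqref{E:Gamma} leads to a condition in terms of the Wiener capacity. Let $Q$ run over a lattice tiling of $\R^n$ by closed unit cubes with centers $x_Q$. Let $\capa$ be the Wiener capacity relative to the concentric open cube of edge $2$, and put
\[
\mathfrak m(Q)=\inf\big\{\capa(F)+\V(Q\setminus F):\ F\text{ compact},\ Q\setminus\Om\subset F\subset Q\big\}.
\]

\begin{corollary}\label{C:cubes}
The wave operators exist if
\[
\sum_{|x_Q|>2}\mathfrak m(Q)\,|x_Q|^{1-n}\log|x_Q|<\infty .
\]
In particular, they exist if $\Om=\R^n$ and $V\in L^1_{loc}$, $V\ge0$, satisfies \eqref{E:LlogL}.
\end{corollary}

\begin{remark}
{\rm By the Cauchy--Schwarz inequality, \eqref{E:Kuroda} implies \eqref{E:LlogL}. To see the gain, let each cube $Q$ be occupied, with probability at most $(1+|x_Q|)^{-s}$, by an arbitrary obstacle or non-negative potential. Since $\mathfrak m(Q)$ is bounded, the wave operators exist almost surely for $s>1$. Cook's estimate of $\|Ve^{it\Delta}\psi\|$ requires $s>2$, even for bumps of unit height.}
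\end{remark}

The next theorem shows that \eqref{E:log} is precise.

\begin{theorem}\label{T:precise}
Let $n\ge4$, $c_0>0$, $\kappa>0$, and let $R_j>2$ satisfy $R_{j+1}>100R_j$. Then there is a bounded function $V\ge0$ on $\R^n$, supported in the union of the layers $L_j=L(R_j/16,R_j)$, such that
\[
V(x)=O(|x|^{-1+\kappa}),\qquad\int_{L_j}V\,d\mu\le\frac{c_0}{\log R_j},
\]
and the wave operators for $-\Delta+V$ do not exist.
\end{theorem}

If $\sum1/\log R_j<\infty$, this potential satisfies \eqref{E:L1}, \eqref{E:main} and $M(R,2R)\le c_0/\log R$. We also obtain a description of all admissible weights.

\begin{corollary}\label{C:weights}
Let $n\ge4$, and let $\varphi$ be a positive non-decreasing function on $(2,\infty)$. The condition $\int_{r>2}V\varphi(r)\,d\mu<\infty$ implies the existence of wave operators for all $V\ge0$ in $L^1_{loc}(\R^n)$ if and only if
\[
\liminf_{r\to\infty}\frac{\varphi(r)}{\log r}>0 .
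\]
\end{corollary}

\section{Time averages of the evolution}

Let $\D\subset H^1(\R^n)$ be the domain of the closed form $h$. Its elements are taken quasi-continuous, so they are defined $\V$-almost everywhere. The space $\D$ is invariant under multiplication by bounded Lipschitz functions. Let $\D_c$ consist of the elements of $\D$ with compact support in $\R^n\setminus\{0\}$, and put
\[
E(u,v)=\int\nabla u\cdot\nabla\bar v\,d\mu+\int u\bar v\,r^{1-n}d\V .
\]
We abbreviate $h(u)=h(u,u)$ and $E(u)=E(u,u)$. The norms in $L^2(dx)$ and $L^2(\mu)$ are $\|\cdot\|$ and $\|\cdot\|_\mu$.

For $a\in L^2(\R^n)$, $\phi\in L^2(\Om)$ and $s>0$ let
\[
\alpha_s(x)=s^{-n/2}a(x/s),\qquad w_s=e^{-ir^2/4s}e^{-isH}\phi .
\]
Recall (\cite[Theorem IX.31]{RS2}) that
\begin{equation}\label{E:free}
\|e^{is\Delta}\psi-e^{ir^2/4s}\alpha_s\|\to0\quad\text{as }s\to+\infty,
\qquad a(\xi)=(2i)^{-n/2}\hat\psi(\xi/2),
\end{equation}
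and that the map $\psi\mapsto a$ is unitary.

\begin{lemma}\label{L:identity}
Let $\phi\in C_0^\infty(\Om)$. Then $w_s$ is a continuous function of $s$ with values in $\D$, the function $G(s,t)=(w_s,w_t)$ is $C^1$, and
\begin{equation}\label{E:identity}
(s\pa_s+t\pa_t)G(s,t)=-i(s-t)\,h(w_s,w_t).
\end{equation}
\end{lemma}

{\bf Proof.} The function $u_s=e^{-isH}\phi$ is continuous in $\D$ and $C^1$ in the dual space. For a real bounded Lipschitz function $\zeta$,
\[
\Big|\frac d{ds}\|\zeta u_s\|^2\Big|=2|\im h(u_s,\zeta^2u_s)|\le4\|\zeta u_s\|\,\|\nabla\zeta\cdot\nabla u_s\| .
\]
Applying this to truncations of $(r-k)_+$, we see that $\|(r-k)_+u_s\|\to0$ as $k\to\infty$, locally uniformly in $s$. Hence $w_s$ is continuous in the space $\D_1=\{v\in\D:rv\in L^2\}$.

Let $v\in\D$ have compact support. The phase $\theta=r^2/4s$ satisfies $\pa_s\theta=-|\nabla\theta|^2$, and
\[
h(e^{i\theta}w,e^{i\theta}v)=h(w,v)+\int|\nabla\theta|^2w\bar v\,dx+i\int\nabla\theta\cdot(w\nabla\bar v-\bar v\nabla w)\,dx .
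\]
Differentiating $(w_s,v)=(u_s,e^{i\theta}v)$, we therefore get
\begin{equation}\label{E:weak}
\begin{gathered}
s\frac d{ds}(w_s,v)=-is\,h(w_s,v)+B(w_s,v),\\
B(w,v)=\frac12\int x\cdot(w\nabla\bar v-\bar v\nabla w)\,dx .
\end{gathered}
\end{equation}
In its integrated form this extends by continuity to all $v\in\D_1$. Since $\overline{B(v,w)}=-B(w,v)$, it gives
\[
s\pa_sG=-is\,h(w_s,w_t)+B(w_s,w_t),\qquad t\pa_tG=it\,h(w_s,w_t)-B(w_s,w_t).
\]
Both derivatives are continuous, and their sum is \eqref{E:identity}. $\square$

\medskip
For $T\ge1$, a \emph{$T$-cutoff} will mean a real Lipschitz function $\eta$ with compact support, together with a finite decomposition $\eta'=\sum\eta_j$. Each $\eta_j$ is bounded and is supported in an interval of length $\delta_j\le1$ contained in $[\log T,\infty)$. We put
\[
\Lambda(\eta)=\|\eta\|_\infty\sum_j\delta_j\|\eta_j\|_\infty\log\frac e{\delta_j}.
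\]
For $b\in C_0^\infty(\R^n\setminus\{0\})$ define
\[
\rho_s^b=s^{-1/2}b(x/s)\,r^{(n-1)/2}w_s,\qquad Y(b,\eta)=\int\eta(\log s)\,\rho^b_s\,ds .
\]
Note that $\|\rho_s^b\|_\mu\le C_bs^{-1/2}\|\phi\|$.

\begin{lemma}\label{L:energy}
Let $\phi\in L^2(\Om)$ and $a\in L^2(\R^n)$ have norms at most $1$, let $\eta$ be a $T$-cutoff, and let $\eps=\sup_{s\ge T}\|w_s-\alpha_s\|$. Then $Y(b,\eta)\in\D_c$ and
\begin{equation}\label{E:energy}
E\big(Y(b,\eta)\big)\le C_b\big(\eps\Lambda(\eta)+T^{-1}\|\eta\|_\infty^2\big).
\end{equation}
In particular, taking $a=0$, we have \eqref{E:energy} with $\eps=1$.
\end{lemma}

{\bf Proof.} (a) First let $\phi\in C_0^\infty(\Om)$. For $\nu\in\R$ put
\[
S_\nu=\int\eta(\log s)\,s^{-1/2+i\nu}w_s\,ds .
\]
In the variables $s=e^\sigma$, $t=e^{\sigma'}$ the identity \eqref{E:identity} becomes
\[
\sqrt{st}\;h(w_s,w_t)=ik(\sigma-\sigma')\,(\pa_\sigma+\pa_{\sigma'})G,\qquad k(\sigma)=\frac1{2\sinh(\sigma/2)} .
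\]
The vector field $\pa_\sigma+\pa_{\sigma'}$ annihilates functions of $\sigma-\sigma'$. Integrating by parts along it in the region $|\sigma-\sigma'|>\delta$, we obtain
\[
h(S_\nu)=-i\lim_{\delta\to0}\iint_{|\sigma-\sigma'|>\delta}
\big[\eta'(\sigma)\eta(\sigma')+\eta(\sigma)\eta'(\sigma')\big]
k(\sigma-\sigma')e^{i\nu(\sigma-\sigma')}G\,d\sigma d\sigma' .
\]
Since $(\alpha_s,\alpha_t)$ is a function of $\sigma-\sigma'$, we may replace $G$ here by
\[
G-(\alpha_s,\alpha_t)=(w_s-\alpha_s,w_t)+(\alpha_s,w_t-\alpha_t).
\]

Consider the contribution of $\eta_j(\sigma)\eta(\sigma')$; the symmetric term is treated in the same way. The region $|\sigma-\sigma'|>\delta_j$ gives at most
\[
2\eps\|\eta_j\|_1\|\eta\|_\infty\int_{|\sigma|>\delta_j}|k|\,d\sigma
\le C\eps\,\delta_j\|\eta_j\|_\infty\|\eta\|_\infty\log\frac e{\delta_j}.
\]
In the remaining region both variables lie in an interval of length $3\delta_j$. The kernels $k\,1_{\{\delta<|\sigma|<\delta_j\}}$ have uniformly bounded Fourier transforms, because $k(\sigma)-1/\sigma$ is bounded on $[-1,1]$. By Plancherel's theorem for functions with values in $L^2(\R^n)$, this region gives at most $C\eps\delta_j\|\eta_j\|_\infty\|\eta\|_\infty$. Thus, uniformly in $\nu$,
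\begin{equation}\label{E:S}
h(S_\nu)\le C\eps\Lambda(\eta).
\end{equation}

(b) The Fourier transform in $\log|\xi|$ gives
\[
b(x/s)=\int c_\nu(\om)r^{-i\nu}s^{i\nu}d\nu,\qquad\int\sup_\om|c_\nu|\,d\nu\le C_b .
\]
Hence, for $Y=Y(b,\eta)$,
\begin{align*}
r^{(1-n)/2}Y&=\int c_\nu r^{-i\nu}S_\nu\,d\nu,\\
r^{(1-n)/2}\nabla Y&=\int c_\nu r^{-i\nu}\nabla S_\nu\,d\nu
+\int\frac{\eta(\log s)}{s^{1/2}}\,\frac{\nabla\big(b(x/s)r^{(n-1)/2}\big)}{r^{(n-1)/2}}\,w_s\,ds .
\end{align*}
The last integral has norm at most $C_b\|\eta\|_\infty\int_T^\infty s^{-3/2}ds$ in $L^2(dx)$. The other two are estimated by \eqref{E:S}, in $L^2(\V)$ and $L^2(dx)$ respectively. This proves \eqref{E:energy}.

(c) The case $a=0$ shows that the linear map $\phi\mapsto Y$ is bounded from $L^2(\Om)$ to $\D$, and the supports of all $Y$ lie in one compact subset of $\R^n\setminus\{0\}$. The general case follows by approximation. $\square$

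\begin{lemma}\label{L:formula}
Let $\|\phi\|\le1$, let $\eta$ be a $T$-cutoff, and let $v\in\D_c$ be bounded. Put $b_1(\xi)=|\xi|b(\xi)$ and $I(s)=\int\rho_s^b\,\bar v\,d\mu$. Then
\begin{equation}\label{E:formula}
-\int\eta'(\sigma)I(e^\sigma)\,d\sigma=-iE\big(Y(b,\eta),v\big)+\int Y(b_1,\eta)\,\pa_r\bar v\,d\mu+\mathcal R,
\end{equation}
where $|\mathcal R|\le C_bT^{-1/2}\|\eta\|_\infty\big(\|\nabla v\|_\mu+\|v\|_\infty\big)$.
\end{lemma}

{\bf Proof.} By Lemma \ref{L:energy} it suffices to take $\phi\in C_0^\infty(\Om)$. Let $\beta_s=s^{-1/2}b(x/s)r^{(1-n)/2}$. Then
\[
I(s)=(w_s,\bar\beta_sv),\qquad\rho_s^b=r^{n-1}\beta_sw_s,\qquad(s\pa_s+x\cdot\nabla+n/2)\beta_s=0 .
\]
For compactly supported $u$ we have $B(w,u)=\int w\,(x\cdot\nabla+n/2)\bar u\,dx$. So \eqref{E:weak} gives
\[
I'(s)=-ih(w_s,\bar\beta_sv)+\int\rho_s^{b_1}\pa_r\bar v\,d\mu .
\]
The terms with $\V$ in $h(w_s,\bar\beta_sv)$ and $E(\rho^b_s,v)$ coincide. One integration by parts shows that the difference of these two quantities is
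\[
-\int w_s\Big[\bar v\,\Delta\beta_s+\big(\nabla\beta_s+r^{1-n}\nabla(r^{n-1}\beta_s)\big)\cdot\nabla\bar v\Big]dx .
\]
Since $r\asymp s$ on $\supp\beta_s$, this is at most $C_b(s^{-2}\|v\|_\infty+s^{-3/2}\|\nabla v\|_\mu)$ in absolute value. It remains to multiply by $\eta(\log s)$ and integrate. $\square$

\section{Existence of wave operators: necessity}\label{S:nec}

{\bf Proof of Theorem \ref{T:main}, part (i).} (a) Fix smooth radial functions $a,b\ge0$, supported in $\{1\le|\xi|\le2\}$, such that
\[
\|a\|=1,\qquad\int_0^\infty b(t)\,t^{(n-1)/2}a(t)\,dt=1 .
\]
Let $\psi$ correspond to $a$ by \eqref{E:free}, and take $\phi=W_+\psi$. Since $W_+$ is isometric, the norm of $e^{is\Delta}\psi$ over $\R^n\setminus\Om$ tends to zero. Therefore
\begin{equation}\label{E:epsT}
\eps(T):=\sup_{s\ge T}\|w_s-\alpha_s\|\to0\quad\text{as }T\to\infty .
\end{equation}
Replacing $w_s$ by $\alpha_s$ in $\rho_s^{b_1}$ gives the function $s^{-1}b_1(r/s)(r/s)^{(n-1)/2}a(r/s)$. Its integral over $s>0$ equals $1$.

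Let $R_1<R_2$ be large. Let $\eta$ equal $1$ on $[\log(R_1/8),\log(4R_2)]$ and decrease linearly to zero on the two adjacent unit intervals. This is a $T$-cutoff with $T=R_1/(8e)$ and $\Lambda(\eta)=2$. Put
\[
g=\re Y(b_1,\eta),\qquad\eps_1=\eps(T)+T^{-1}.
\]
We claim that
\begin{gather}
E(g)\le C\eps_1,\label{E:g1}\\
R^{-1}\int_{L(R,2R)}(g-1)^2d\mu\le C\eps_1\quad\text{for }R=R_1/2\text{ and }R=R_2,\label{E:g2}\\
\Big|\int g\,\pa_rv\,d\mu\Big|\le C\eps_1^{1/2}\big(E(v)^{1/2}+\|v\|_\infty\big)\label{E:g3}
\end{gather}
for all real bounded $v\in\D_c$ supported in $L(R_1/2,2R_2)$. The constants do not depend on $R_1,R_2$.

Indeed, \eqref{E:g1} is Lemma \ref{L:energy}. On $L(R,2R)$ only the times $R/2\le s\le2R$ contribute to $g$, and $\eta=1$ for these times. So the norm of $g-1$ in $L^2(L(R,2R),\mu)$ is at most $C\eps(T)\int_{R/2}^{2R}s^{-1/2}ds$, which gives \eqref{E:g2}. Finally, for $v$ as above the left-hand side of \eqref{E:formula} vanishes. Estimating $E(Y(b,\eta))$ by Lemma \ref{L:energy}, we get \eqref{E:g3}.

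The three estimates survive, with a larger $C$, under a sufficiently close approximation of $g$ in $\D$. So we may assume that $g\in C_0^\infty(\Om\setminus\{0\})$.

\medskip
(b) Take a smooth function $\Theta:\R\to[0,1]$ which equals $1$ on $(-\infty,1/2]$ and $0$ on $[3/4,\infty)$. Take a smooth function $\zeta(r)$ with values in $[0,1]$, supported in $(R_1/2,2R_2)$, equal to $1$ near $[R_1,R_2]$, and with $|\zeta'|\le C/r$. Put $L=L(R_1,R_2)$ and
\[
F=\{x\in L:\ g(x)\le1/4\},\qquad p=\zeta\,\Theta(g).
\]
Then $F\supset L\setminus\Om$ and $p=1$ near $F$. By \eqref{E:g1},
\[
\int_{L\setminus F}r^{1-n}d\V\le16E(g)\le C\eps_1,\qquad\int|\nabla p|^2d\mu\le C\eps_1 .
\]

Let $v$ be as in \eqref{E:cap}, and put $v_1=v\zeta\Theta'(g)$. This is a Lipschitz function with compact support in $\Om$. Since $|\Theta'(g)|\le C|g|$, we have $E(v_1)\le C(\|\nabla v\|_\mu^2+\eps_1)$. Integration by parts gives
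\[
\int p\,\pa_rv\,d\mu=-\int v\zeta'\Theta(g)\,d\mu+\int g\,\pa_rv_1\,d\mu .
\]
The first term is at most $C\eps_1$ by \eqref{E:g2}, because $\Theta(g)\le16(g-1)^2$. The second is at most $C\eps_1^{1/2}(1+\|\nabla v\|_\mu)$ by \eqref{E:g3}. Hence $\Gamma(p)\le C\eps_1^{1/2}$. So $M(R_1,R_2)\le C\eps_1^{1/2}$, which tends to zero as $R_1\to\infty$. $\square$

\section{Existence of wave operators: sufficiency}

We will multiply the free wave by a function which is close to $1$ on average and is adapted to $\V$ and $\Om$. It is supplied by the following lemma.

\begin{lemma}\label{L:f}
Let $L=L(R_1,R_2)$ and $m>M(R_1,R_2)$. There is a function $f\in H^1$ in a neighborhood of $L$ such that $0\le f\le1$, and $\zeta f\in\D_c$ for all smooth $\zeta$ supported in the interior of $L$. Moreover,
\begin{gather}
\int_L|\nabla f|^2d\mu+\int_Lf^2r^{1-n}d\V\le Cm,\label{E:f1}\\
\int_{S^{n-1}}\big(1-f(r\om)\big)^2d\om\le Cm,\qquad R_1\le r\le R_2,\label{E:f2}\\
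E(v,f)=\int v\,\pa_rf\,d\mu\label{E:f3}
\end{gather}
for all $v\in\D_c$ supported in the interior of $L$. The constant $C$ is absolute.
\end{lemma}

{\bf Proof.} Choose admissible $F$ and $p$ with
\[
\int|\nabla p|^2d\mu+\Gamma(p)+\int_{L\setminus F}r^{1-n}d\V<m .
\]
Take $R$ with $L\cup\supp p\subset\{2<r<R-1\}$, and put $L'=L(1,R)$,
\[
\cE(u,v)=\int_{L'}\nabla u\cdot\nabla v\,d\mu+\int_Luv\,r^{1-n}d\V .
\]
Let $X$ be the completion, in the norm $(\cE(u)+\|u\|_\mu^2)^{1/2}$, of the real Lipschitz functions on $L'$ which vanish near $L\setminus\Om$. Since $\V$ vanishes on sets of zero capacity, $X\subset H^1(L')$. As usual for Dirichlet forms \cite{FOT}, $X$ is invariant under truncations and under multiplication by Lipschitz functions. For functions supported in the interior of $L$, membership in $X$ and in $\D_c$ is the same.

Below, integrals over spheres are taken with respect to $d\om$. The form
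\[
\cB(u,v)=\cE(u,v)-\int_{L'}v\,\pa_ru\,d\mu+\int_{r=R}uv
\]
is coercive on $X$, because
\[
\cB(u,u)=\cE(u)+\frac12\int_{r=1}u^2+\frac12\int_{r=R}u^2 .
\]
By the Lax--Milgram lemma there is $f\in X$ such that
\begin{equation}\label{E:LM}
\cB(f,v)=\int_{r=R}v\qquad\text{for all }v\in X .
\end{equation}
This contains \eqref{E:f3}. For $v=\max(-f,0)$ and for $v=(f-1)_+$, the equation \eqref{E:LM} gives $\cB(v,v)\le0$. Thus $0\le f\le1$.

Put $\theta=\int_{r=1}(1-f)$. Taking $v=f$, we obtain
\[
\cE(f)=\int_{r=R}\Big(f-\frac{f^2}2\Big)-\frac12\int_{r=1}f^2\le\frac12\int_{r=1}(1-f^2)\le\theta .
\]
Next take $v=\chi f$, where $\chi=(1-e^{r-t})_+$ and $1<t\le R$. We have $\cE(f,\chi f)\ge\int\chi'f\,\pa_rf\,d\mu$, and $\chi'-\chi=-1$ for $r<t$. It follows that $\int_{r=t}f^2\ge\int_{r=1}f^2$, so
\begin{equation}\label{E:spheres}
\int_{r=t}(1-f)^2\le\int_{r=t}(1-f^2)\le2\theta .
\end{equation}

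It remains to show that $\theta\le Cm$. Taking $v=1-p$ in \eqref{E:LM}, we find
\[
\theta=\cE(f,1-p)+\int p\,\pa_rf\,d\mu .
\]
The first term is at most $(\theta m)^{1/2}\le m+\theta/4$. For the second, let $\zeta(r)$ be the piecewise linear function which equals $1$ on $[2,R-1]$ and vanishes outside $[1,R]$. By approximation, $v=\zeta(f-1)/40$ may be used in the definition of $\Gamma(p)$. By \eqref{E:spheres}, $\|\nabla v\|_\mu^2\le\theta/160$. Hence
\[
\int p\,\pa_rf\,d\mu=40\int p\,\pa_rv\,d\mu\le40m+\theta/4 .
\]
So $\theta\le82m$. $\square$

\medskip
{\bf Proof of Theorem \ref{T:main}, part (ii).} (a) Let $a$ be smooth and supported in $\{\xi_0\le|\xi|\le5\xi_0/4\}$ for some $\xi_0>0$. Such functions span a dense subspace of $L^2(\R^n)$. Put
\[
\psi_s=e^{ir^2/4s}\alpha_s,\qquad\Phi(s)=e^{isH}J\psi_s,\qquad
\Phi_\delta(T)=\frac1\delta\int_0^\delta\Phi(Te^\sigma)\,d\sigma .
\]
By \eqref{E:free} it suffices to show that $\Phi(s)$ converges, and that the norm of $\psi_s$ over $\R^n\setminus\Om$ tends to zero. Constants below may depend on $a$.

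Let $T_1\le T_2$ be large and $0<\delta_1,\delta_2\le1/10$. Apply Lemma \ref{L:f} with
\[
R_1=\tfrac34\xi_0T_1,\qquad R_2=\tfrac32\xi_0T_2,\qquad m=M(R_1,R_2)+T_1^{-1}.
\]
By \eqref{E:main}, $m\le1$ for large $T_1$. For $T_1\le s\le e^{1/10}T_2$ the support of $\psi_s$ lies in the interior of $L$, and \eqref{E:f2} gives
\begin{equation}\label{E:close}
\|(1-f)\psi_s\|^2\le Cm .
\end{equation}
Since $f=0$ almost everywhere on $L\setminus\Om$, this already proves the assertion about $\R^n\setminus\Om$.

\medskip
(b) Let $\eta$ be the $T_1$-cutoff with
\[
\eta'=\delta_1^{-1}1_{[\log T_1,\log T_1+\delta_1]}-\delta_2^{-1}1_{[\log T_2,\log T_2+\delta_2]} .
\]
Then $|\eta|\le1$ and $\Lambda(\eta)\le C\log(1/\delta)$, where $\delta=\min(\delta_1,\delta_2)$.

We use Lemma \ref{L:formula} with an arbitrary $\phi$ of norm $1$, with $b(\xi)=|\xi|^{(n-1)/2}\overline{a(\xi)}$, and with $v=\zeta f$. Here $\zeta(r)$ is supported in $(R_1,R_2)$, equals $1$ near the supports of the above $\psi_s$, and satisfies $0\le\zeta\le1$, $|\zeta'|\le C/r$. Then
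\[
I(s)=(\phi,e^{isH}f\psi_s).
\]
By \eqref{E:f3}, the right-hand side of \eqref{E:formula} equals $E(Y(b_1-ib,\eta),f)+O(T_1^{-1/2})$. We estimate it by Lemma \ref{L:energy} with $\eps=1$ and by \eqref{E:f1}. Taking the supremum over $\phi$ and using \eqref{E:close}, we arrive at
\begin{equation}\label{E:key}
\|\Phi_{\delta_1}(T_1)-\Phi_{\delta_2}(T_2)\|^2\le C\big(M(R_1,R_2)+T_1^{-1}\big)\log\frac1\delta .
\end{equation}

With $\delta_1=\delta_2=1/10$, the estimate \eqref{E:key} and the condition \eqref{E:main} show that $\Phi_{1/10}(T)$ has a limit as $T\to\infty$. Now take $T_1=T_2=T$, $\delta_1=1/10$ and $\delta_2=T^{-2}$. Then $R_2=2R_1$, and by \eqref{E:log} the function $\Phi_{T^{-2}}(T)$ has the same limit.

\medskip
(c) Keep $T_1=T_2=T$, and let $T\le s\le T\exp(T^{-2})$, so that $s-T\le2/T$. We have $\|\pa_s\psi_s\|\le C$, and $h(f\psi_T)\le C$ by \eqref{E:f1}. By the spectral theorem, $\|(e^{itH}-1)u\|^2\le2|t|h(u)$ for $u\in\D$. Together with \eqref{E:close} this gives
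\[
\|\Phi(s)-\Phi(T)\|\le Cm^{1/2}+\|\psi_s-\psi_T\|+\|(e^{i(s-T)H}-1)f\psi_T\|\le Cm^{1/2}.
\]
So $\Phi(T)-\Phi_{T^{-2}}(T)\to0$, and $\Phi(T)$ converges. $\square$

\medskip
{\bf Proof of Corollary \ref{C:cubes}.} Let $R_1$ be large. For each cube $Q$ which meets $L=L(R_1,R_2)$, take a set $F_Q$ which almost attains $\mathfrak m(Q)$. Take also a Lipschitz function $0\le p_Q\le1$, supported in the doubled cube and equal to $1$ near $F_Q$, which almost attains $\capa(F_Q)$. Put $F=L\cap\bigcup F_Q$ and $p=\max p_Q$. By \eqref{E:Gamma} and the Friedrichs inequality in the doubled cubes,
\[
M(R_1,R_2)\le C\sum_{Q\cap L\ne\emptyset}\mathfrak m(Q)|x_Q|^{1-n}=o(1/\log R_1).
\]
Thus \eqref{E:main} and \eqref{E:log} hold. The last assertion follows from $\mathfrak m(Q)\le\V(Q)$ for $Q\subset\Om$. $\square$

\section{An example showing that the logarithm is precise}

In this section we prove Theorem \ref{T:precise}. Put $d=n-1\ge3$. The potential will be concentrated in thin radial tubes which become resonant at a prescribed time $T$. At a time $s<T$ they shift the phase of the wave at a rate proportional to $1/(T-s)$, and this produces the logarithm.

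To create a resonance one normally needs an attractive potential. We imitate it by thin repulsive plates which shift the phase by slightly less than $2\pi$.

\begin{lemma}\label{L:tube}
There is $z_0>0$ with the following property. For every $0<\tau<1/4$ there are functions $U\ge0$, $\Psi$ and $q$ of $(z,y)\in\R\times\R^d$, radial in $y$ and periodic in $z$ with period $2z_0+\tau$, such that $\Psi$ is Lipschitz, smooth in $y$, and
\begin{equation}\label{E:tube}
\begin{gathered}
-i\pa_z\Psi-\Delta_y\Psi+U\Psi=Uq,\\
U=0\quad\text{and}\quad\Psi=|y|^{2-d}\quad\text{for }|y|\ge4 .
\end{gathered}
\end{equation}
With constants independent of $\tau$, and with integrals taken over one period in $z$ and all $y$,
\begin{gather*}
|\Psi|\le C,\qquad|\pa_z\Psi|\le CU,\qquad U\le C/\tau,\qquad|\nabla_y\Psi|\le C\tau^{-1/2},\\
\iint\big(U+|\nabla_y\Psi|^2\big)\,dz\,dy\le C,\qquad\iint U|q|^2dz\,dy\le C\tau^{1/2}.
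\end{gather*}
\end{lemma}

{\bf Proof.} Choose a smooth positive radial function $A_0$ with $A_0=|y|^{2-d}$ for $|y|\ge4$ and $\Delta A_0>0$ for $1\le|y|<4$. It is obtained by integrating inwards from $|y|=4$ and then extending to the unit ball. Let $0\le\chi\le1$ be smooth and radial, with $\chi=1$ for $|y|\le1$ and $\supp\chi\subset\{|y|<2\}$. Fix $K>0$ so large that $\Delta A_0/A_0+K\chi>0$ for $|y|\le7/2$.

Solve the transport equation
\[
\pa_zA=Kz\,(2\nabla\chi\cdot\nabla_yA+A\Delta\chi),\qquad A(0,y)=A_0(y).
\]
Its solution is smooth, positive, radial, even in $z$, and equal to $A_0$ for $|y|\ge2$. For $|z|\le z_0$ put
\[
\Psi=Ae^{-iKz\chi},\qquad U=\frac{\Delta_yA}A+K\chi-K^2z^2|\nabla\chi|^2,\qquad q=0 .
\]
Then \eqref{E:tube} holds. Fix $z_0$ so small that $2Kz_0\le\pi$ and $U\ge c>0$ for $|z|\le z_0$, $|y|\le7/2$. For $|y|\ge2$ we have $U=\Delta A_0/A_0\ge0$ and $\pa_z\Psi=0$.

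It remains to join $\Psi(z_0,\cdot)$ to $\Psi(-z_0,\cdot)$ across the plate $z=z_0+\tau t$, $0\le t\le1$. Let $\chi_1$ be a smooth radial cutoff which equals $1$ for $|y|\le3$, vanishes for $|y|\ge3+\sqrt\tau$, and satisfies $|\nabla^j\chi_1|\le C\tau^{-j/2}$ for $j\le2$. In the plate put
\begin{gather*}
\Psi=A(z_0,y)\,e^{-iKz_0(1-2t)\chi}\big(1+\chi_1(e^{-2\pi it}-1)\big),\\
U=\begin{cases}\tau^{-1}(2\pi-2Kz_0\chi),&|y|\le3+\sqrt\tau,\\
\Delta A_0/A_0,&|y|>3+\sqrt\tau .\end{cases}
\end{gather*}
The values of $\Psi$ at $t=0$ and $t=1$ are the required ones, and $U\ge\pi/\tau$ in the first case.

For $|y|\le3$ we have $i\pa_z\Psi=U\Psi$, so \eqref{E:tube} holds with $q=O(\tau)$. For $3<|y|\le3+\sqrt\tau$ it holds with $q=O(1)$, and this part of the plate has measure $O(\tau^{3/2})$. For larger $|y|$ it holds with $q=0$. All the estimates follow. $\square$

\medskip
{\bf Proof of Theorem \ref{T:precise}.} (a) \emph{The potential.} Put $\lambda=\min(\kappa/3,1/10)$, and let $c_1>0$ be a small constant. For large $T$ let
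\begin{gather*}
\tau=T^{-\lambda},\qquad\vartheta=T^{-1/2-\lambda},\qquad m=\frac{c_1}{\log T},\\
D=(T^{2\lambda}/m)^{1/d},\qquad N=T^{\lambda/(2n)} .
\end{gather*}
Note that $D\to\infty$ and $D\vartheta\to0$. Choose a maximal family of disjoint caps of radius $D\vartheta$ on $S^{n-1}$. Their number is comparable to $(D\vartheta)^{-d}$. In each cap let $\vartheta y$ be the geodesic normal coordinates, so that $|y|<D$ and $d\om=(1+o(1))\vartheta^ddy$.

For $T/4\le r\le4T$ put
\[
z=-\frac T{2r^2\vartheta^2},\qquad P=\frac1{r^2\vartheta^2}\asymp T^{2\lambda-1}.
\]
Then $(r/T)\pa_r=P\pa_z$, and $z$ runs over an interval of length comparable to $T^{2\lambda}$. Define $V_T=PU(z,y)$ over the caps for these $r$, and $V_T=0$ elsewhere.

Let $Z(z,y)\ge0$ be periodic in $z$ with the period of Lemma \ref{L:tube}. The integral of $PZ$ with respect to $\mu$, over all the caps and $T/4\le r\le4T$, is at most $CT^{2\lambda}D^{-d}=Cm$ times the integral of $Z$ over one period. So Lemma \ref{L:tube} gives
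\begin{equation}\label{E:VT}
V_T\le CT^{3\lambda-1},\qquad\int V_T\,d\mu\le Cm,\qquad\int V_T|q|^2d\mu\le Cm\tau^{1/2}.
\end{equation}

Let $V$ be the sum of the $V_T$ over $T=R_j/4$ with $j$ sufficiently large. If $c_1$ is small enough, $V$ has the support and the bounds stated in the theorem. Suppose that the wave operators for $-\Delta+V$ exist. Take $a$, $b$ and $\phi$ as in Section \ref{S:nec}, so that \eqref{E:epsT} holds. We will reach a contradiction as $T=R_j/4\to\infty$.

\medskip
(b) \emph{The test function.} Let $\zeta_0$ be a smooth cutoff which equals $1$ on $[0,1/2]$ and is supported in $[0,1)$. Let $\zeta(r/T)$ be a smooth cutoff which equals $1$ near $T/2\le r\le2T$ and is supported in $T/4<r<4T$. Put
\[
v=\zeta(r/T)\,\zeta_0(|y|/D)\,\Psi(z,y)
\]
over the caps, and $v=0$ elsewhere. On $L(T/2,2T)$ we have $|\pa_rv|\le CV$. By Lemma \ref{L:tube} and \eqref{E:VT},
\begin{equation}\label{E:v}
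\|v\|_\infty+\|\nabla v\|_\mu\le C,\qquad\|v\|_\mu^2\le CTD^{-d}\int_{|y|<D}\frac{dy}{|y|^2}\le CTD^{-2}.
\end{equation}

On functions of the geodesic distance $t=\vartheta|y|$, the spherical Laplacian $\Delta_S$ acts as $\pa_t^2+(d-1)\cot t\,\pa_t$. Hence
\[
r^{-2}\Delta_Sv=P\Delta_yv+O(T^{-2}|y||\nabla_yv|).
\]
So on $L(T/2,2T)$ the equation \eqref{E:tube} becomes
\begin{equation}\label{E:veq}
\Big(-r^{-2}\Delta_S+V-i\frac rT\pa_r\Big)v=Vq+P\,\Xi+O(T^{-2}\tau^{-1/2}).
\end{equation}
Here $\Xi=-\Delta_y\big(\zeta_0(|y|/D)|y|^{2-d}\big)$ for $D/2\le|y|<D$, and $\Xi=0$ elsewhere. We have $|\Xi|\le CD^{-d}$ and $\int\Xi\,dy=-(d-2)|S^{d-1}|$ in each cap. Consequently
\begin{equation}\label{E:Xi}
|P\,\Xi|\le Cm/T,\qquad P\int_{S^{n-1}}\Xi\,d\om\le-cm/T,
\end{equation}
with a constant $c>0$.

\medskip
(c) \emph{The time cutoffs.} Let $\tilde\eta(\sigma)$ be the continuous piecewise linear function which vanishes outside $[\log(T/2),\log T-1/N]$ and equals $1$ on $[\log T-1/2,\log T-2/N]$. Put
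\[
\eta(\log s)=\frac{\tilde\eta(\log s)}{T/s-1},\qquad Y=Y(b,\eta),\qquad\tilde Y=Y(b,\tilde\eta).
\]
Both $\eta$ and $\tilde\eta$ are $T/2$-cutoffs, and $Y$, $\tilde Y$ are supported in $L(T/2,2T)$. We have
\[
0\le\eta\le N,\qquad|\eta'|\le CN^2,\qquad\int\eta(\log s)\,ds\asymp T\log N .
\]
Thus $\Lambda(\eta)\le CN^3$, while $\Lambda(\tilde\eta)\le C\log N$. By Lemma \ref{L:energy} and \eqref{E:epsT},
\begin{equation}\label{E:YY}
E(Y)\le CN^3,\qquad E(\tilde Y)=o(\log N).
\end{equation}

The choice of $\eta$ gives $Y(b_1,\eta)=(r/T)(Y+\tilde Y)$. Insert this into \eqref{E:formula}, integrate by parts on the sphere, and use \eqref{E:veq}. We obtain
\begin{align}\label{E:balance}
\Big|\int YP\,\Xi\,d\mu\Big|\le{}&\int|\eta'(\sigma)I(e^\sigma)|\,d\sigma+|\mathcal R|
+\int|\pa_rY||\pa_rv|\,d\mu+\int V|Yq|\,d\mu\\
&+CT^{-2}\tau^{-1/2}\int|Y|\,d\mu+C\int V|\tilde Y|\,d\mu .\notag
\end{align}

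\medskip
(d) \emph{The right-hand side of \eqref{E:balance} tends to zero.} We have $|I(s)|\le Cs^{-1/2}\|v\|_\mu\le C/D$ and $\int|\rho_s^b|\,d\mu\le C$. By \eqref{E:VT}, \eqref{E:v} and \eqref{E:YY}, the first five terms are bounded by constant multiples of
\[
\frac{N^2}D,\qquad\frac N{T^{1/2}},\qquad N^{3/2}T^{(3\lambda-1)/2},\qquad N^{3/2}\tau^{1/4},\qquad\frac{\log N}{T\tau^{1/2}} .
\]
Each of them tends to zero, because $N=T^{\lambda/(2n)}$, $D\ge T^{2\lambda/d}$, $\lambda\le1/10$ and $n\ge4$. The last term is at most $C\big(mE(\tilde Y)\big)^{1/2}$. It tends to zero by \eqref{E:YY}, since
\[
m\log N=\frac{c_1\lambda}{2n}
\]
does not depend on $T$.

\medskip
(e) \emph{The left-hand side does not.} By \eqref{E:epsT}, for $T/2\le s\le T$ the function $\rho_s^b$ differs by $o(1)$ in $L^1(\mu)$ from
\[
s^{-1}b(r/s)(r/s)^{(n-1)/2}a(r/s).
\]
This function is radial and non-negative, and its integral over $r$ equals $1$. So \eqref{E:Xi} gives
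\[
\re\int\rho_s^bP\,\Xi\,d\mu\le-\frac{cm}{2T}
\]
for large $T$. Integrating against $\eta\ge0$, we see that the left-hand side of \eqref{E:balance} is at least $c'm\log N$, which is a positive constant. This contradiction proves the theorem. $\square$

\medskip
{\bf Proof of Corollary \ref{C:weights}.} If the lower limit is positive, apply Corollary \ref{C:cubes}. If it is zero, choose $R_j$ with $R_{j+1}>100R_j$ and $\varphi(R_j)\le2^{-j}\log R_j$. The potential of Theorem \ref{T:precise} then satisfies $\int_{r>2}V\varphi\,d\mu\le c_0\sum2^{-j}$, and its wave operators do not exist. $\square$

\end{document}
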